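\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\title[Menshov's correction theorem in several variables]{Menshov's correction theorem, convex partial sums and the exact cost of correction in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it {\rm 2020} Mathematics Subject Classification:} 42B05, 42B08, 42A20.}
\thanks{{\it Key words:} correction theorem; multiple Fourier series; uniform convergence; convex body.}

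\begin{document}

\begin{abstract}
A continuous function on the circle, bounded by $1$, can be changed on a set of measure $\varepsilon$ so that its Fourier series converges uniformly. Kislyakov (1979) showed that the best bound for the partial sums of the corrected function has order $\log(1/\varepsilon)$. We prove that on $\T^d$ the best bound is exactly $(1-\varepsilon)/\varepsilon$ for $0<\varepsilon\le 1/2$. This holds for rectangular sums when $d\ge2$, for sums over the dilates of any symmetric convex body other than a polytope when $d\ge2$, and for every symmetric convex body when $d\ge4$.

In particular, the logarithmic theorem fails for cubic sums in four or more variables, although these sums satisfy the Carleson--Hunt maximal inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}\label{sec:1}

\subsection{Background and aim}

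Menshov's correction theorem \cite{Me} says that every continuous function on the circle agrees, outside a set of arbitrarily small measure, with a function whose Fourier series converges uniformly. The sharp quantitative form is due to Kislyakov \cite{K79}. If $\|f\|_\infty\le1$ and $0<\varepsilon\le1/2$, the corrected function $g$ can be chosen with
\begin{equation}\label{eq:kis}
 |\{f\ne g\}|\le\varepsilon,\qquad \sup_n\|S_ng\|_\infty\le C\log(1/\varepsilon),
\end{equation}
and the logarithm cannot be improved. The proof is by duality. It rests on a weak-type estimate of Vinogradov, and through it on the Carleson--Hunt theorem.

In several variables one has to choose a method of summation. Let $\T^d=\R^d/\Z^d$ and $e(t)=e^{2\pi it}$. For a bounded set $B\subset\R^d$ put
$$
 S_Bg(x)=\sum_{\xi\in B\cap\Z^d}\widehat g(\xi)\,e(\xi\cdot x).
$$
We consider the rectangles and the dilates of an origin-symmetric convex body $K$:
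$$
 \cR=\Big\{\prod_{j=1}^d[-r_j,r_j]:\ r_j>0\Big\},\qquad \cB_K=\{rK:\ r>0\}.
$$
The families $\cB_K$ include the spherical, cubic and triangular methods. If $\cB$ is one of these families, set
$$
 \|g\|_{\cB}=\sup_{B\in\cB}\|S_Bg\|_\infty,
$$
and let $U(\cB)$ be the closure of the trigonometric polynomials in this norm. A function in $U(\cB)$ is continuous, and its sums $S_Bg$ converge to it uniformly as the inradius of $B$ tends to infinity. The \emph{cost of correction} is
\begin{align*}
 m_{\cB}(f,\varepsilon)&=\inf\big\{\|g\|_{\cB}:\ g\in U(\cB),\ |\{f\neq g\}|\le\varepsilon\big\},\\
 M_{\cB}(\varepsilon)&=\sup\big\{m_{\cB}(f,\varepsilon):\ f\in C(\T^d),\ \|f\|_\infty\le1\big\}.
\end{align*}
Functions are complex-valued unless stated otherwise.

The qualitative theorem is not special to the circle: Kislyakov \cite{K85} extended it to locally compact abelian groups of finite dimension. The maximal inequality behind \eqref{eq:kis}, on the other hand, depends on the method. It holds for cubic sums, by the work of Fefferman \cite{Fc}, Sj\"olin \cite{Sj} and Tevzadze \cite{Te}. It fails for rectangular sums, by Fefferman's example \cite{Fd}. Neither fact decides the size of $M_{\cB}$, since a correction may alter the Fourier series completely. This leads to the following {\bf question}.

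\smallskip
{\bf Does \eqref{eq:kis} remain true on $\T^d$ for $d\geq 2$? If not, what is the true cost of correction?}
\smallskip

We compute $M_{\cB}(\varepsilon)$ exactly for all the methods above, except for polytopes in dimensions two and three. We know of no earlier lower bound for these methods beyond the logarithmic range.

\subsection{Statement of main results}

\begin{thmA}\label{thm:cost}
Suppose that one of the following holds:
\begin{itemize}
\item[\textbf{(a)}] $d\ge2$ and $\cB=\cR$;
\item[\textbf{(b)}] $d\ge2$ and $\cB=\cB_K$, where $K$ is not a polytope;
\item[\textbf{(c)}] $d\ge4$ and $\cB=\cB_K$, where $K$ is a polytope.
\end{itemize}
Then
\begin{equation}\label{eq:main}
 M_{\cB}(\varepsilon)=\max\Big\{1,\frac{1-\varepsilon}{\varepsilon}\Big\},\qquad 0<\varepsilon<1.
\end{equation}
The lower bound remains valid if the corrected function is only required to have uniformly bounded partial sums.
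\end{thmA}

The lower bound comes from functions that have modulus close to $1$ on most of the torus and are almost orthogonal to every function with bounded partial sums.

\begin{thmA}\label{thm:orth}
In each of the cases \textbf{(a)}, \textbf{(b)}, \textbf{(c)}, and for every $\delta>0$, there is a trigonometric polynomial $f$ with $\|f\|_\infty\le1$ and $\|f\|_2^2\ge1-\delta$ such that
\begin{equation}\label{eq:orth}
 \Big|\int_{\T^d}g\,\overline f\Big|\le\delta\,\|g\|_{\cB}\qquad\text{for all }g\in L^1(\T^d).
\end{equation}
\end{thmA}

\begin{remark}
Case \textbf{(c)} includes cubic sums. Thus an $L^p$ maximal inequality for all $1<p<\infty$ does not lower the cost at all. Polytopes in dimensions two and three are not covered. For them we prove only the upper bound in \eqref{eq:main}, and we do not know the true order.
\end{remark}

\begin{remark}
The main new content is the lower bound. The upper bound is obtained by adding small, rapidly oscillating increments until the values approach the extreme points of a convex set. That method goes back to Aleksandrov's construction of inner functions \cite{Al}, and related constructions appear in Nazarov--Olevskii \cite{NO} and Kislyakov--Perstneva \cite{KP}. We give a full proof because we need the exact constant. The test function in case \textbf{(a)} is the one from Fefferman's example \cite{Fd}.
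\end{remark}

\subsection{Applications}
Assume that \textbf{(a)}, \textbf{(b)} or \textbf{(c)} holds.

\smallskip
\noindent{\bf Application I:} The size of the corrected function.

Allowing a larger bound for the partial sums does not help to keep $g$ itself small. A fixed amount of its mass must lie on the exceptional set.

\begin{proposition}\label{prop:mass}
For all $M,\eta>0$ there is a trigonometric polynomial $f$ with $\|f\|_\infty\le1$ and the following property. If $\|g\|_{\cB}\le M$ and $g=f$ outside a set $E$, then
$$
 \int_E|g|\ge1-|E|-\eta .
$$
\end{proposition}

\noindent{\bf Application II:} The cost for an individual function.

\begin{proposition}\label{prop:single}
Every $f\in C(\T^d)$ satisfies $m_{\cB}(f,\varepsilon)=o(1/\varepsilon)$ as $\varepsilon\to0$. Conversely, for every positive function $\omega(\varepsilon)=o(1/\varepsilon)$ there is $f\in C(\T^d)$ with
$$
 \limsup_{\varepsilon\to0}\frac{m_{\cB}(f,\varepsilon)}{\omega(\varepsilon)}=\infty .
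$$
\end{proposition}

\subsection{Outline}
Section \ref{sec:2} collects notation and elementary facts. Theorem \ref{thm:orth} is proved in Section \ref{sec:3} for rectangles and in Section \ref{sec:4} for convex bodies. Section \ref{sec:5} contains the proof of Theorem \ref{thm:cost}, and Section \ref{sec:6} the two applications.

\section{Notation and Preliminaries}\label{sec:2}

\subsection{Norms}
``Polynomial'' means trigonometric polynomial. We write $\operatorname{spec}P$ for the support of $\widehat P$, and $\|P\|_A=\sum_\xi|\widehat P(\xi)|$. The norm on $\R^d$ with unit ball $K$ is denoted by $p$.

If $g\in L^1$ and $\|g\|_{\cB}<\infty$, then $g\in L^2$ by Parseval's identity, and a sequence of its partial sums converges to it almost everywhere. Hence
\begin{equation}\label{eq:sup}
 \|g\|_2\le\|g\|_\infty\le\|g\|_{\cB}.
\end{equation}
It follows that $U(\cB)$ is a Banach space, and that the dual norm
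$$
 \|h\|_*=\sup\Big\{\Big|\int g\,\overline h\Big|:\ g\in L^1,\ \|g\|_{\cB}\le1\Big\}
$$
satisfies
\begin{equation}\label{eq:dual}
 \|h\|_*\le\|h\|_1,\qquad \|S_Bh\|_*\le\|h\|_1\quad(B\in\cB).
\end{equation}
The second inequality holds because $S_B$ is self-adjoint.

Inequality \eqref{eq:orth} says that $\|f\|_*\le\delta$. It suffices to prove Theorem \ref{thm:orth} with a continuous $f$: the Fej\'er means of $f$ are bounded by $1$ and converge uniformly, hence also in $L^2$ and in $\|\cdot\|_*$.

\subsection{Ordered blocks}
Write $P\prec Q$ if every $B\in\cB$ that meets $\operatorname{spec}Q$ contains $\operatorname{spec}P$. Put
$$
 c_N(x)=\cos 2\pi N(x_1+\dots+x_d).
$$

\begin{lemma}\label{lem:blocks}
For any polynomials $P,Q$ we have $P\prec Qc_N$ for all large integers $N$. Moreover, if $P_i\prec P_j$ whenever $1\le i<j\le J$, then
$$
 \Big\|\sum_{j\le J}P_j\Big\|_{\cB}\le\max_{j\le J}\Big(\Big\|\sum_{i<j}P_i\Big\|_\infty+\|P_j\|_A\Big).
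$$
\end{lemma}

\begin{proof}
The spectrum of $Qc_N$ lies within a bounded distance of $\pm N(1,\dots,1)$. A member of $\cB$ that meets it contains a centred ball whose radius tends to infinity with $N$. This proves the first assertion. For the second, given $B\in\cB$, let $j$ be the last index for which $B$ meets $\operatorname{spec}P_j$. Then $S_B\sum_iP_i=\sum_{i<j}P_i+S_BP_j$. If there is no such index, the partial sum is zero.
\end{proof}

\subsection{Convex bodies}
We use the following theorem of Klee \cite{Kl}.

\begin{theorem}\label{thm:klee}
Let $K\subset\R^d$, $d\geq2$, be a convex body with $0$ in its interior. If the intersection of $K$ with every two-dimensional linear subspace is a polygon, then $K$ is a polytope.
\end{theorem}

\begin{lemma}\label{lem:chord}
Let $D$ be a planar convex body and $v\ne0$. Then $\{y\in\partial D:\ y+v\in\partial D\}$ is contained in finitely many lines.
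\end{lemma}

\begin{proof}
Choose linear coordinates in which $v=(0,1)$, and write
$$
 D=\{(s,t):\ s_0\le s\le s_1,\ \varphi_-(s)\le t\le\varphi_+(s)\},
$$
with $\varphi_-$ convex and $\varphi_+$ concave. If $y=(s,t)$ and $y+v$ lie on $\partial D$ and $s_0<s<s_1$, then $t=\varphi_-(s)$ and $\varphi_+(s)-\varphi_-(s)=1$. The set where the concave function $\varphi_+-\varphi_-$ equals $1$ has at most two points or is an interval. On such an interval $\varphi_-$ is both convex and concave, hence affine.
\end{proof}

We also recall that a face of codimension two of a polytope lies in exactly two facets. Near a relative interior point of that face, the polytope is the intersection of the two corresponding half-spaces.

\section{Rectangular sums: proof of Theorem \ref{thm:orth} in case (a)}\label{sec:3}

We may assume $d=2$. Indeed, averaging $g$ over $x_3,\dots,x_d$ does not increase $\|g\|_{\cR}$, as one sees by taking $r_3=\dots=r_d=1/2$.

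Fix $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$ and $\int\chi^2>1-\delta$, extended by zero to $\R^2$. For a large integer $N$ define $f\in C(\T^2)$ by
$$
 f(x)=\chi(x)\,e(Nx_1x_2),\qquad x\in[0,1)^2 .
$$
We show that $\|f\|_*\to0$ as $N\to\infty$. Implied constants depend only on $\chi$. Let $Q_N=[-N,N]^2\cap\Z^2$ and
$$
 c(\xi)=\frac1N\,e\Big(\frac{\xi_1\xi_2}N\Big)\,\chi\Big(\frac{\xi_2}N,\frac{\xi_1}N\Big).
$$
This sequence is supported in $Q_N$. For $\xi\in Q_N$ we use the substitution $x_1=u+\xi_2/N$, $x_2=v+\xi_1/N$, which gives
\begin{equation}\label{eq:phase}
 \xi\cdot x-Nx_1x_2=\frac{\xi_1\xi_2}N-Nuv .
\end{equation}
Write $\psi(u,v)=\chi(u+\xi_2/N,v+\xi_1/N)$. This function is supported in $[-2,2]^2$, and its derivatives are bounded independently of $\xi$ and $N$.

\smallskip
\noindent{\bf Step I.} We first show that
\begin{equation}\label{eq:coef}
 \sum_{\xi\in\Z^2}\Big|\overline{\widehat f(\xi)}-c(\xi)\Big|^2\longrightarrow0 .
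\end{equation}
Let $\widetilde\psi$ be the Fourier transform of $\psi$ in the second variable. Both $\widetilde\psi$ and $\partial_u\widetilde\psi$ decay rapidly in that variable, so
$$
 \iint\psi(u,v)e(-Nuv)\,{\rm d}u\,{\rm d}v=\frac1N\int\widetilde\psi(s/N,s)\,{\rm d}s=\frac{\psi(0,0)}N+O(N^{-2}).
$$
By \eqref{eq:phase}, the part of the sum in \eqref{eq:coef} over $Q_N$ is $O(N^{-2})$. Also $\sum|c(\xi)|^2$ is a Riemann sum for $\int\chi^2=\|f\|_2^2$. Parseval's identity then shows that $\sum_{\xi\notin Q_N}|\widehat f(\xi)|^2\to0$. This proves \eqref{eq:coef}.

\smallskip
\noindent{\bf Step II.} Let $\|g\|_{\cR}\le1$. For $x\in(0,1)^2$ put $B(x)=[-Nx_2,Nx_2]\times[-Nx_1,Nx_1]$. Then
\begin{equation}\label{eq:T}
 1\ge\Big|\int_{(0,1)^2}S_{B(x)}g(x)\,\overline{f(x)}\,{\rm d}x\Big|=\Big|\sum_{\xi\in Q_N}\widehat g(\xi)\,t(\xi)\Big|,
\end{equation}
where
$$
 t(\xi)=\int_{x_1\ge|\xi_2|/N,\ x_2\ge|\xi_1|/N}\chi(x)\,e(\xi\cdot x-Nx_1x_2)\,{\rm d}x .
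$$
We claim that
\begin{equation}\label{eq:t}
 t(\xi)=\frac{\log N}{2\pi i}\,c(\xi)+O(N^{-1}),\qquad\xi\in Q_N .
\end{equation}
If $\xi_1<0$, then $c(\xi)=0$ and $|\xi_1-Nx_2|\gtrsim N$ on the support of $\chi$. One integration by parts in $x_1$ gives $t(\xi)=O(N^{-1})$. The case $\xi_2<0$ is symmetric.

If $\xi_1,\xi_2\ge0$, then \eqref{eq:phase} gives
$$
 t(\xi)=e\Big(\frac{\xi_1\xi_2}N\Big)\int_0^\infty\!\!\int_0^\infty\psi(u,v)\,e(-Nuv)\,{\rm d}v\,{\rm d}u .
$$
The range $u\le1/N$ contributes $O(N^{-1})$. For $u>1/N$, two integrations by parts show that the inner integral is
$$
 \frac{\psi(u,0)}{2\pi iNu}+O\big((Nu)^{-2}\big).
$$
Since $\int_{1/N}^2\psi(u,0)\,u^{-1}{\rm d}u=\psi(0,0)\log N+O(1)$, we obtain \eqref{eq:t}.

\smallskip
\noindent{\bf Step III.} The error in \eqref{eq:t} is $O(1)$ in $\ell^2(Q_N)$, and $\|g\|_2\le1$ by \eqref{eq:sup}. So \eqref{eq:T} yields $|\sum\widehat g(\xi)c(\xi)|\le C/\log N$. Together with \eqref{eq:coef} and Parseval's identity, this shows that $\int g\overline f\to0$ uniformly over $\|g\|_{\cR}\le1$. \hfill$\Box$

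\section{Convex sums: proof of Theorem \ref{thm:orth} in cases (b) and (c)}\label{sec:4}

Here $\cB=\cB_K$. A \emph{model} for $K$ consists of a polynomial $\mu$ on some torus $\T^m$, a real $d\times m$ matrix $A$, and numbers $0<r<r'$ such that
\begin{equation}\label{eq:margin}
 p(A\alpha)\notin\{r,r'\}\qquad\text{for all }\alpha\in\operatorname{spec}\mu,
\end{equation}
and such that the polynomial
$$
 F(\theta)=\sum_{r<p(A\alpha)<r'}\widehat\mu(\alpha)\,e(\alpha\cdot\theta)
$$
is not zero. The \emph{ratio} of the model is
$$
 \kappa=\frac{\|\mu\|_1\,\|F\|_4^2}{\|F\|_2^3}.
$$
We first show that models of small ratio suffice, and then construct them.

\subsection{From a model to an almost unimodular function}

\begin{proposition}\label{prop:amp}
If $K$ has models with arbitrarily small ratio, then the conclusion of Theorem \ref{thm:orth} holds for $\cB_K$.
\end{proposition}

\begin{proof}
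The idea is to add almost independent small copies of $F$, stopping at each point once the sum leaves the unit disc.

Fix a model and multiply $\mu$ by a constant so that $\|F\|_2=1$. By \eqref{eq:margin}, a small perturbation of $A$ does not change $F$. We may therefore assume that $A\alpha\ne0$ for all $\alpha\in\Z^m\setminus\{0\}$. Note that $\int F=0$, because $r>0$.

\smallskip
\noindent{\bf Step I.} {\it Transfer to $\T^d$.} For large $L$, let $A_L$ be the matrix of integer parts of the entries of $LA$. For a function $G$ on $\T^m$, set $G_L(x)=G(A_L^{\mathsf T}x)$. If $G$ is continuous and $h\in L^1(\T^d)$, then
\begin{equation}\label{eq:equi}
 \int_{\T^d}h\,G_L\longrightarrow\int_{\T^d}h\int_{\T^m}G\qquad(L\to\infty).
\end{equation}
For a character $G$ this is the Riemann--Lebesgue lemma, since $|A_L\alpha|\to\infty$ when $\alpha\ne0$. The general case follows by uniform approximation.

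Let $q$ be a polynomial on $\T^d$. For $\alpha\in\operatorname{spec}\mu$ and $\zeta\in\operatorname{spec}q$ we have $p(A_L\alpha+\zeta)=Lp(A\alpha)+O(1)$. By \eqref{eq:margin}, for large $L$,
$$
 qF_L=(S_{Lr'K}-S_{LrK})(q\mu_L).
$$
Hence \eqref{eq:dual} and \eqref{eq:equi} give
\begin{equation}\label{eq:cheap}
 \limsup_{L\to\infty}\|qF_L\|_*\le2\|q\|_1\|\mu\|_1 .
\end{equation}

\smallskip
\noindent{\bf Step II.} {\it One increment.} Let $0<\gamma\le1/4$, $\tau=\gamma/\|F\|_4^2$ and $\Phi(z)=(|z|-1)_+^4$. Let $f$ be a polynomial with $b:=|\{|f|<1\}|>0$. We claim that some polynomial $f'$ satisfies
\begin{align}
 \|f'\|_2^2&\ge\|f\|_2^2+\tfrac12\tau^2b,\label{eq:i}\\
 \int\Phi(f')&\le\int\Phi(f)+2\gamma^2\tau^2b,\label{eq:ii}\\
 \|f'-f\|_*&\le3\tau\|\mu\|_1b.\label{eq:iii}
\end{align}
Let $\chi$ be the indicator of $\{|f|<1\}$ and let $q$ be a Fej\'er mean of $\chi$. Thus $0\le q\le1$ and $\int q=b$. Put $f'=f+\tau qF_L$.

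By \eqref{eq:equi}, $\|f'\|_2^2\to\|f\|_2^2+\tau^2\int q^2$. Next, pointwise,
$$
 \Phi(f+\tau\chi F_L)\le\Phi(f)+\tau^4\chi|F_L|^4,
$$
and the integral of the last term tends to $\gamma^2\tau^2b$. Replacing $\chi$ by $q$ on the left changes the integral by at most $C\|q-\chi\|_1$, with $C$ independent of $L$ and $q$. Now choose $q$ close enough to $\chi$ in $L^1$, and then $L$ large. This gives \eqref{eq:i} and \eqref{eq:ii}, while \eqref{eq:iii} follows from \eqref{eq:cheap}.

\smallskip
\noindent{\bf Step III.} {\it Iteration.} Start from $f_0=0$ and apply Step II as long as $b_k:=|\{|f_k|<1\}|\ge\delta$. Put $\sigma_k=\tau^2\sum_{j<k}b_j$. Then
$$
 \|f_k\|_2^2\ge\frac{\sigma_k}2,\qquad\int\Phi(f_k)\le2\gamma^2\sigma_k,\qquad\|f_k\|_*\le\frac{3\kappa}\gamma\,\sigma_k .
$$
Since $|z|^2\le2+2\Phi(z)^{1/2}$, the first two inequalities imply $\sigma_k\le4+\sqrt{2\sigma_k}$, that is, $\sigma_k\le8$. Each step increases $\sigma_k$ by at least $\tau^2\delta$. So the process ends at some $k$ with $b_k<\delta$.

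The continuous function $f=f_k/\max\{1,|f_k|\}$ satisfies $|f|\le1$ and $\|f\|_2^2>1-\delta$. Moreover $\|f-f_k\|_1\le(\int\Phi(f_k))^{1/4}\le2\sqrt\gamma$. By \eqref{eq:dual},
$$
 \|f\|_*\le\frac{24\kappa}\gamma+2\sqrt\gamma .
$$
Choosing first $\gamma$ and then the model, we can make this smaller than $\delta$.
\end{proof}

\subsection{Bodies that are not polytopes}
Assume \textbf{(b)}. By Theorem \ref{thm:klee}, some central planar section $D$ of $K$ is not a polygon. It has infinitely many extreme points, at most two on any line. Hence $\partial D$ cannot be covered by finitely many lines.

We choose $v_1,v_2,\ldots\in\partial D$ inductively, so that
$$
 V_k=\Big\{\sum_{j\le k}\alpha_jv_j:\ \alpha\in\{-1,0,1\}^k,\ \alpha\ne0\Big\}
$$
does not contain $0$. Given $v_1,\dots,v_k$, Lemma \ref{lem:chord} lets us pick $v_{k+1}\in\partial D\setminus V_k$ with
$$
 v_{k+1}+v\notin\partial D\qquad\text{for all }v\in V_k .
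$$
Since $V_k$ and $D$ are symmetric, $0\notin V_{k+1}$, and also $-v_{k+1}+v\notin\partial D$ for $v\in V_k$.

Let $A$ have columns $v_1,\dots,v_m$. By construction, a vector $\alpha\in\{-1,0,1\}^m$ satisfies $p(A\alpha)=1$ exactly when it has one nonzero entry. Take $r<1<r'$ close to $1$, and take the Riesz product
$$
 \mu(\theta)=\prod_{j=1}^m(1+\cos2\pi\theta_j).
$$
Then $\|\mu\|_1=1$ and $F=\sum_{j=1}^m\cos2\pi\theta_j$. We have $\|F\|_2^2=m/2$ and $\|F\|_4^4\le3\|F\|_2^4$, so $\kappa\le\sqrt{6/m}$. Proposition \ref{prop:amp} now gives case \textbf{(b)}. \hfill$\Box$

\subsection{Polytopes of dimension at least four}
Assume \textbf{(c)} and fix $n\ge1$.

\smallskip
\noindent{\bf Step I.} {\it The polynomial.} Let $V$ be a de la Vall\'ee Poussin kernel on $\T$ with $\widehat V(k)=1$ for $|k|\le2^n$ and $\|V\|_1\le3$. On $\T^5$, with coordinates $\theta_0,\dots,\theta_4$, put $u=\theta_1-\theta_2$, $v=\theta_3-\theta_4$ and
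$$
 \mu(\theta)=e(\theta_0)V(u)V(v)\sum_{s=1}^nE_s(\theta),\qquad E_s(\theta)=e\big((2^s-1)\theta_2+(2^{n-s}-1)\theta_4\big).
$$
The variables $u,v,\theta_2,\theta_4$ are independent and the $E_s$ are orthonormal. Hence
\begin{equation}\label{eq:mu}
 \|\mu\|_1\le9\sqrt n .
\end{equation}
The frequencies of $\mu$ have the form $(1,\eta)$, where
\begin{equation}\label{eq:eta}
 \eta=(k,\ 2^s-1-k,\ l,\ 2^{n-s}-1-l).
\end{equation}

\smallskip
\noindent{\bf Step II.} {\it The matrix.} We find $A$ such that $A(1,\eta)$ lies in the interior of $K$ if all four entries of $\eta$ are nonnegative, and outside $K$ otherwise. This is needed only for the finitely many frequencies of $\mu$.

Let $G$ be a face of $K$ of dimension $d-2$. Near its relative interior points, $K$ is given by $\ell_3\ge0$, $\ell_4\ge0$. Here $\ell_3,\ell_4$ are affine functions that vanish on $G$ and have independent linear parts. Choose vectors $a_3,a_4$ dual to these linear parts.

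Since $d\ge4$, the polytope $G$ has dimension at least two, and so it has a face of codimension two of its own. Let $y_0$ be a relative interior point of that face. Near $y_0$, the set $G$ is given inside its affine hull by $\ell_1\ge0$, $\ell_2\ge0$, with $\ell_1(y_0)=\ell_2(y_0)=0$. Choose $a_1,a_2$ parallel to $G$ and dual to the linear parts of $\ell_1,\ell_2$. Set
\begin{align*}
 y(\eta)&=y_0+t\big[(\eta_1+\tfrac12)a_1+(\eta_2+\tfrac12)a_2\big],\\
 A(1,\eta)&=y(\eta)+t'\big[(\eta_3+\tfrac12)a_3+(\eta_4+\tfrac12)a_4\big].
\end{align*}
The second expression is affine in $\eta$, so it defines a $d\times5$ matrix $A$.

First take $t>0$ small. If $\eta_1,\eta_2\ge0$, then $y(\eta)$ is in the relative interior of $G$. Otherwise it lies in the affine hull of the face $G$ but not in $G$, hence outside $K$. Now take $t'>0$ much smaller. In the second case $A(1,\eta)$ is still outside $K$. In the first case it is interior to $K$ if $\eta_3,\eta_4\ge0$, and outside $K$ otherwise.

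All these points are close to $y_0\in\partial K$. So \eqref{eq:margin} holds with $r=1/2$ and $r'=1$, and \eqref{eq:eta} gives
$$
 F(\theta)=e(\theta_0)\sum_{s=1}^nE_s(\theta)\,D_{2^s}(u)\,D_{2^{n-s}}(v),\qquad D_M(u)=\sum_{k=0}^{M-1}e(ku).
$$

\smallskip
\noindent{\bf Step III.} {\it The ratio.} Counting frequencies gives $\|F\|_2^2=n2^n$. For the fourth moment we use $|D_M(u)|\le\min\{M,(2|u|)^{-1}\}$ for $|u|\le1/2$. Let $a,b\ge0$ be integers. On the set where $2^{-a-2}<|u|\le2^{-a-1}$ and $2^{-b-2}<|v|\le2^{-b-1}$,
$$
 |F|\le4\sum_{s=1}^n2^{\min(s,a)+\min(n-s,b)}\le4\,(3+|a+b-n|)\,2^{\min(a+b,n)} .
$$
Indeed, the exponent equals $\min(a+b,n)$ for $s$ between $a$ and $n-b$, and it drops by one with each step away from that interval. The set has measure at most $2^{-a-b}$. Grouping the pairs by $j=a+b$, we get
$$
 \|F\|_4^4\le C\sum_{j\ge0}(j+1)\,2^{-j}(3+|j-n|)^4\,2^{4\min(j,n)}\le C\,n\,2^{3n}.
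$$
Together with \eqref{eq:mu}, this yields
$$
 \kappa\le C\,\frac{\sqrt n\cdot\sqrt n\,2^{3n/2}}{n^{3/2}\,2^{3n/2}}=\frac C{\sqrt n}.
$$
Proposition \ref{prop:amp} gives case \textbf{(c)}, and Theorem \ref{thm:orth} is proved. \hfill$\Box$

\section{The exact cost: proof of Theorem \ref{thm:cost}}\label{sec:5}

Write $\Lambda(\varepsilon)=\max\{1,(1-\varepsilon)/\varepsilon\}$.

\subsection{The lower bound}
The function $f\equiv1$ and \eqref{eq:sup} show that $M_{\cB}(\varepsilon)\ge1$. Now let $f$ be given by Theorem \ref{thm:orth}. If $\|g\|_{\cB}<\infty$ and $g=f$ outside $E$, then
\begin{equation}\label{eq:low}
 \delta\|g\|_{\cB}\ge\operatorname{Re}\int g\,\overline f\ge1-\delta-|E|-\int_E|g| .
\end{equation}
If $|E|\le\varepsilon$, the last integral is at most $\varepsilon\|g\|_{\cB}$. Therefore
\begin{equation}\label{eq:low2}
 \|g\|_{\cB}\ge\frac{1-\varepsilon-\delta}{\varepsilon+\delta}.
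\end{equation}
Letting $\delta\to0$ gives $M_{\cB}(\varepsilon)\ge\Lambda(\varepsilon)$. Convergence of the Fourier series of $g$ was not used.

\subsection{The upper bound}
This part applies to $\cR$ and to every $\cB_K$, in any dimension. We begin with an approximate correction.

\begin{lemma}\label{lem:approx}
Let $f\in C(\T^d)$, $\|f\|_\infty\le1$ and $0<\varepsilon,\eta<1$. There is a polynomial $g$ with
$$
 \|g\|_{\cB}\le\Lambda(\varepsilon)+\eta,\qquad|\{|f-g|>\eta\}|\le\varepsilon+\eta .
$$
\end{lemma}

\begin{proof}
Choose a polynomial $h$ with $\|h\|_\infty\le1$ and $\|f-h\|_\infty\le\eta/2$. Put $a=(1-\varepsilon)/\varepsilon$, and fix $0<\tau\le\varepsilon$ with $2\tau\varepsilon^{-2}\|h\|_A\le\eta$. We will take $g=hu$, where $u$ is a real polynomial of mean zero with values in $[-a,1]$.

\smallskip
\noindent{\bf Step I.} {\it A partition of unity.} For an integer $m\ge1$ let
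$$
 \phi(x)=\prod_{i=1}^d\Big(\frac{\sin\pi mx_i}{m\sin\pi x_i}\Big)^2,\qquad
 \widehat\phi(\xi)=\prod_{i=1}^d\frac1m\Big(1-\frac{|\xi_i|}m\Big)_+ ,
$$
and put $\phi_j(x)=\phi(x-j/m)$ for $j\in\{0,\dots,m-1\}^d$. Then $\phi_j\ge0$, $\sum_j\phi_j=1$ and $\|\phi_j\|_A=1$. Looking at the nearest grid point gives $\sum_j\phi_j^2\ge(2/\pi)^{4d}$. Finally,
$$
 \|(e(\xi\cdot x)-1)\phi\|_A\le2(|\xi_1|+\dots+|\xi_d|)/m .
$$
So for a fixed polynomial $w$ and large $m$,
\begin{equation}\label{eq:wiener}
 \|w\phi_j\|_A\le\|w\|_\infty+1\qquad\text{for all }j.
\end{equation}

\smallskip
\noindent{\bf Step II.} {\it Construction of $u$.} Start from $u_0=0$. Suppose that $u_k$ has been built as a sum of blocks and takes values in $[-a,1]$. Put $w_k=(1-u_k)(a+u_k)$. Since $1+a=1/\varepsilon$,
\begin{equation}\label{eq:w}
 0\le w_k\le\varepsilon^{-1}\min\{1-u_k,\,a+u_k\}\le\varepsilon^{-2}.
\end{equation}
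Choose $m$ so that \eqref{eq:wiener} holds for $w_k$. Add to $u_k$, one at a time, the blocks
$$
 P_{k,j}=\tau\,w_k\,\phi_j\,c_{N_{k,j}},
$$
and call the result $u_{k+1}$. Each integer $N_{k,j}$ is taken so large that:
\begin{itemize}
\item $\operatorname{spec}P_{k,j}$ avoids $0$ and the spectra of all earlier blocks;
\item $\|P_{k,j}\|_2^2=\frac12\tau^2\int w_k^2\phi_j^2$;
\item $hP\prec hP_{k,j}$ for every earlier block $P$.
\end{itemize}
We have $\sum_j|P_{k,j}|\le\tau w_k$. By \eqref{eq:w}, all intermediate sums, including $u_{k+1}$, take values in $[-a,1]$. Also $\|hP_{k,j}\|_A\le\eta$ by \eqref{eq:wiener}. Lemma \ref{lem:blocks} gives
$$
 \|hu_k\|_{\cB}\le\Lambda(\varepsilon)+\eta\qquad\text{for all }k.
$$

\smallskip
\noindent{\bf Step III.} {\it The exceptional set.} By orthogonality,
$$
 \|u_{k+1}\|_2^2\ge\|u_k\|_2^2+\tfrac12\tau^2(2/\pi)^{4d}\int w_k^2 .
$$
The $u_k$ are uniformly bounded, so $\int w_k\to0$. Let $G_k=\{u_k>1-\eta/2\}$. Outside $G_k$ we have $a+u_k\le2w_k/\eta$. Since $u_k$ has mean zero,
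$$
 \frac{1-\varepsilon}\varepsilon=\int(a+u_k)\le\frac{|G_k|}\varepsilon+\frac2\eta\int w_k .
$$
Thus $|G_k|\ge1-\varepsilon-\eta$ for large $k$. On $G_k$ we have $|f-hu_k|\le\eta$, so $g=hu_k$ is as required.
\end{proof}

We now pass to an exact correction. Let $f\in C(\T^d)$ with $\|f\|_\infty\le1$. Take $\varepsilon_0,\gamma>0$ with $\varepsilon_0+2\gamma\le\varepsilon$, and put
$$
 \varepsilon_k=\gamma2^{-k}\quad(k\ge1),\qquad\eta_{-1}=1,\qquad\eta_k=\gamma^24^{-k-1}\quad(k\ge0).
$$
Set $f_0=f$. Suppose that $f_k$ is continuous and $\|f_k\|_\infty\le\eta_{k-1}$. Lemma \ref{lem:approx}, applied to $f_k/\eta_{k-1}$, gives a polynomial $g_k$ and a set $E_k$ with
$$
 \|g_k\|_{\cB}\le\eta_{k-1}\big(\Lambda(\varepsilon_k)+\eta_k\big),\qquad|E_k|\le\varepsilon_k+\eta_k,\qquad|f_k-g_k|\le\eta_k\ \text{ off }E_k .
$$
Let $f_{k+1}$ be $f_k-g_k$ composed with the radial retraction onto the disc of radius $\eta_k$. It is continuous and equals $f_k-g_k$ off $E_k$.

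For $k\ge1$ we have $\|g_k\|_{\cB}\le2\gamma2^{-k}$. So $g=\sum_kg_k$ belongs to $U(\cB)$, and $\|g\|_{\cB}\le\Lambda(\varepsilon_0)+3\gamma$. It equals $f$ outside $\bigcup_kE_k$, a set of measure at most $\varepsilon_0+2\gamma\le\varepsilon$. Letting $\gamma\to0$ and then $\varepsilon_0\to\varepsilon$ gives $M_{\cB}(\varepsilon)\le\Lambda(\varepsilon)$. \hfill$\Box$

\section{Applications: proofs of Propositions \ref{prop:mass} and \ref{prop:single}}\label{sec:6}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Use \eqref{eq:low} with $\delta=\eta/(1+M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
For every polynomial $P$, Theorem \ref{thm:cost} gives
$$
 m_{\cB}(f,\varepsilon)\le\|P\|_{\cB}+\varepsilon^{-1}\|f-P\|_\infty .
$$
This proves the first assertion.

For the second, we choose numbers $\varepsilon_k\downarrow0$ and polynomials $f_k$ with $\|f_k\|_\infty\le1$ inductively. Let $C_k=\|\sum_{j<k}10^{-j}f_j\|_{\cB}$. Take $\varepsilon_k<1/10$ so small that
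$$
 \frac{2\cdot10^{-k}}{9\varepsilon_k}-C_k\ge k\,\omega(\varepsilon_k).
$$
By \eqref{eq:low2} we can then choose $f_k$ with $m_{\cB}(f_k,2\varepsilon_k)\ge1/(3\varepsilon_k)$.

Put $f=\sum_{k\geq1}10^{-k}f_k$. The tail $\sum_{j>k}10^{-j}f_j$ is bounded by $10^{-k}/9$. Correct both $f$ and this tail on sets of measure at most $\varepsilon_k$. Subtracting the corrected tail and the first $k-1$ terms from the corrected $f$ gives a correction of $10^{-k}f_k$. Hence
$$
 \frac{10^{-k}}{3\varepsilon_k}\le m_{\cB}(f,\varepsilon_k)+C_k+\frac{10^{-k}}{9\varepsilon_k},
$$
and so $m_{\cB}(f,\varepsilon_k)\ge k\,\omega(\varepsilon_k)$.
\end{proof}

\end{document}
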